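\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.9cm]{geometry}
\usepackage[bbgreekl]{mathbbol}
\usepackage{hyperref}
\DeclareSymbolFontAlphabet{\mathbb}{AMSb}
\DeclareSymbolFontAlphabet{\mathbbl}{bbold}
\newcommand{\Prism}{\mathbbl{\Delta}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}
\newtheorem{Ques}[Th]{Question}
\newtheorem{Ex}[Th]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zl}{\mathbb{Z}_{(p)}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\lin}{\mathrm{lin}}
\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator{\TR}{TR}
\DeclareMathOperator{\TC}{TC}
\DeclareMathOperator{\TP}{TP}
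\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\can}{can}
\DeclareMathOperator{\dlog}{dlog}

\begin{document}

\title[De Rham--Witt forms over an arbitrary base]{Prismatic Cohomology and De~Rham--Witt Forms over an Arbitrary Base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\setcounter{tocdepth}{1}

\begin{abstract}
For any algebra $S$ over any $\delta$-ring, we identify $p$-completed de~Rham--Witt forms with the top cohomology of the graded pieces of an iterated Nygaard filtration. This covers the absolute de~Rham--Witt complex of every ring and the Langer--Zink complex of every ring map, at all primes. For $F$-smooth $S$, in particular for regular $S$, we deduce that $H^i(S_\Prism,\mathcal{O}_\Prism\{i\}/I\phi(I)\cdots\phi^{r-1}(I))$ is the $p$-completion of $W_r\Omega^i_S$. Molokov's comparison theorem is the case of smooth algebras over a $p$-torsion-free perfectoid ring. We also find the form that his theorem takes over imperfect prisms.
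\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The Hodge--Tate comparison of B.~Bhatt and P.~Scholze \cite{BS} expresses prismatic cohomology modulo the ideal $I$ through differential forms. Modulo $I_r=I\phi(I)\cdots\phi^{r-1}(I)$, one expects de~Rham--Witt forms of length $r$ to take their place. Over $\mathcal{O}_C$ this goes back to B.~Bhatt, M.~Morrow and P.~Scholze \cite{BMS1}. From their result, S.~Molokov \cite[Theorem~1.2]{Mol} derived an isomorphism
\begin{equation}\label{old}
W_r\Omega^{i,cont}_{S/(A/I)}\simeq H^i(\Prism_{S/A}\otimes^L_AA/I_r)
\end{equation}
for a perfect prism $(A,I)$ with $A/I$ $p$-torsion-free and a $p$-completely smooth $A/I$-algebra~$S$. He reports an observation of Scholze: for general prisms, it is not enough to extend scalars on the left along $W_r(A/I)\to A/I_r$. Later, F.~Andriopoulos \cite[\S1]{And} asked how absolute prismatic cohomology is related to the absolute de~Rham--Witt complex. Both problems are part of the following one.

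\begin{Ques}
What becomes of \eqref{old} when the base is imperfect or absent, and when $S$ is not smooth?
\end{Ques}

All rings are $\Zl$-algebras, and $p=2$ is allowed. For a module $M$, we write $M^\wedge$ for $H^0$ of its derived $p$-completion. This functor is right exact, and it is the usual completion if $M$ has bounded $p^\infty$-torsion.

Our first result removes the base. Let $W_r\Omega^*_S$ be the absolute de~Rham--Witt complex of \cite{HM,Cos,Big}, and let $S_\Prism$ be the absolute prismatic site of the $p$-completion of $S$.

\begin{Th}\label{Fsmooth}
Let $S$ be $F$-smooth in the sense of \cite{BM}, for example a regular noetherian ring or a $p$-completely smooth algebra over a perfectoid ring. For all $r\geq1$ and $i\geq0$, there is a functorial isomorphism
\[
(W_r\Omega^i_S)^\wedge\simeq H^i(S_\Prism,\mathcal{O}_\Prism\{i\}/I_r),
\]
where the quotient by $I_r$ is derived.
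\end{Th}

Over a perfectoid ring this is \eqref{old}, without the torsion hypothesis (Remark~\ref{recover}). For singular rings the right-hand side can be too large, and we replace it by a Nygaard version. To any $\delta$-ring $A$ and $A$-algebra $S$ we attach complexes $\cN^i_r(S/A)$, built from the prismatic cohomology of \cite{AKN} by iterating the Nygaard filtration $r$ times. We also attach the quotient $W_r\Omega^{*,\delta}_{S/A}$ of $W_r\Omega^*_S$ in which the image of $A\to W(A)\to W_r(S)$ consists of constants. Both constructions have $A$-linear variants. Our main theorem has no hypothesis on $A$ or on $S$.

\begin{Th}\label{main}
Let $A$ be a $\delta$-ring and $S$ an $A$-algebra. For all $r\geq1$ and $i\geq0$, there are functorial isomorphisms, compatible with products,
\[
(W_r\Omega^{i,\delta}_{S/A})^\wedge\simeq H^i(\cN^i_r(S/A)),\qquad
(W_r\Omega^{i,\lin}_{S/A})^\wedge\simeq H^i(\cN^{i,\lin}_r(S/A)).
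\]
In particular, for every ring $S$ and every ring map $R\to S$, the absolute forms and the Langer--Zink forms are given by
\[
(W_r\Omega^i_S)^\wedge\simeq H^i(\cN^i_r(S/\Zl)),\qquad
(W_r\Omega^i_{S/R})^\wedge\simeq H^i(\cN^i_r(S/W(R))).
\]
\end{Th}

The linear variant shows how the left-hand side of \eqref{old} has to be changed over an imperfect prism. Write $\bar A=A/I$, and let $w\colon A\to W(\bar A)$ be the $\delta$-map lifting the projection.

\begin{Th}\label{prisms}
Let $(A,I)$ be a prism such that, for $0\leq k<r$, the ideal $\phi^k(I)A$ is invertible and $A/\phi^k(I)A$ has bounded $p^\infty$-torsion. Let $S$ be $p$-completely smooth over $\bar A$. Then
\[
H^i(\Prism_{S/A}\otimes^L_AI_r^i/I_r^{i+1})\simeq\bigl((A/I_r\otimes_{W_r(\bar A)}W_r\Omega^i_{S/\bar A})/J\bigr)^\wedge,
\]
where $J$ is the submodule generated by the elements of degree $i$ of the form
\[
\phi^{r-1-s}(a)\otimes\partial V^s(\omega)-1\otimes\partial V^s(w(a)\omega)
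\]
with $1\leq s<r$, $\partial\in\{1,d\}$, $a\in A$ and $\omega\in W_{r-s}\Omega^*_{S/\bar A}$. If $r\geq2$ and $A$ is noetherian but not perfect, then $J$ cannot be omitted: its image in the completed tensor product is nonzero for $i=0$ and $S=\bar A\langle x\rangle$.
\end{Th}

The assumption holds for all transversal, crystalline and perfect prisms. Note that in Theorem~\ref{Fsmooth} the twist matters. We do not describe $H^j(S_\Prism,\mathcal{O}_\Prism\{i\}/I_r)$ for $j\neq i$.

The proof does not use \eqref{old}. Both sides of Theorem~\ref{main} commute with sifted colimits, so only free objects have to be considered. For polynomial rings over $\Zl$, we show that the two sides are the same subgroup of $\TR^r_i$. For polynomial rings over a free $\delta$-ring, we show that both embed into their common value over the perfection, with the same image.

For $A=\Zl$, the complexes $\cN^i_r$ are the $r$-Nygaard graded pieces of \cite{And}. Their relation to $\TR^r$, and their description as truncations for polynomial rings and for smooth algebras over a prism, also appear there; we prove the versions that we need. Our computation in $\TR^r$ rests on the work of L.~Hesselholt and I.~Madsen \cite{HM,Wh}. The relations in Theorem~\ref{prisms} are modelled on F.~Wagner's relative $q$-Witt vectors and $q$-de~Rham--Witt complexes \cite{Wag}, which compute the cohomology of $q$-Hodge complexes modulo $q^m-1$. The groups in that theorem are also studied by Z.~Mao \cite{Mao}, and the map $W_r(\bar A)\to A/I_r$ by Y.~Sulyma \cite{Sul}.

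\section{Prismatic cohomology of \texorpdfstring{$\delta$}{delta}-pairs}
In this section, we construct the right-hand sides of Theorem~\ref{main} and identify them in the smooth cases. Complexes are derived $p$-complete. For a complex of $A$-modules, $\phi_A^*$ is the $p$-completed derived base change along $\phi$.

\subsection{\texorpdfstring{$\delta$}{delta}-pairs}
A \emph{$\delta$-pair} $(A,S)$ consists of a $\delta$-ring $A$ and an $A$-algebra $S$. It is \emph{free} if $A$ is a free $\delta$-ring on finitely many generators and $S=A[x_1,\ldots,x_n]$. Functors on $\delta$-pairs that commute with sifted colimits, and maps between them, are determined by their restrictions to free pairs.

We use the theory of B.~Antieau, A.~Krause and T.~Nikolaus \cite[Theorem~1.2 and \S6]{AKN}. It attaches to each $\delta$-pair, functorially, two filtered $E_\infty$-$A$-algebras with a filtered $A$-linear Frobenius
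\[
\varphi\colon N^{\geq\star}\Prism^{(1)}_{S/A}\to\Prism^{[\star]}_{S/A},
\]
and a $\phi$-semilinear map $\Prism_{S/A}\to\Prism^{(1)}_{S/A}$ of the underlying algebras. We need three properties.
\begin{enumerate}[(P1)]
\item For $A=\Zl$, both algebras are the absolute complex $\Prism_S$ of \cite{BL}, with its Nygaard and Hodge--Tate filtrations. In this case we drop $A$ from all notation. If $(A,I)$ is a bounded prism and $IS=0$, one obtains the derived prismatic complex of \cite{BS} with its $I$-adic filtration, and its Nygaard filtered Frobenius twist.
\item The filtration $\Prism^{[\star]}_{S/A}$ is complete. Its graded pieces are the non-negative part of a functorial $\Z$-graded algebra $\overline{\Prism}_{S/A}\{*\}$.
\item The graded piece $N^j(S/A)=\gr^j_N\Prism^{(1)}_{S/A}$ has a functorial finite filtration by $S$-modules. The last quotient is the $p$-completion of $L\Omega^j_{S/A}[-j]$, and the others are the $p$-completions of $(L\Omega^k_{S/A}\otimes^L\Z/(j-k))[-k-1]$ for $0\leq k\leq j-2$.
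\end{enumerate}
Property (P3) is read off from \cite[Definition~6.6]{AKN} as in \cite[Remark~5.5.8]{BL}. Namely, $N^j$ is the fiber of the map $\Theta+j\colon\Fil_j\to\Fil_{j-1}$ between steps of the conjugate filtration of the diffracted Hodge complex, and $\Theta=-k$ on the graded piece $L\Omega^k_{S/A}[-k]$.

By (P3), the complex $N^j(S/A)$ lies in $D^{\leq j}$, and $H^j(N^j(S/A))=(\Omega^j_{S/A})^\wedge$. It also inherits the formal properties of the cotangent complex. It is left Kan extended from free pairs, commutes with base change in $A$, depends only on the derived $p$-completion of $S$, and satisfies flat descent in $S$ \cite[Theorem~3.1]{BMS2}. If $A$ is perfect, then $N^j(S)\simeq N^j(S/A)$.

\subsection{The iterated Nygaard filtration}
Let $T=\Zl[p^{1/p^\infty}]$, and let $T^\bullet$ be the \v{C}ech nerve of $\Zl\to T$. The completions $\widehat T^n$ are $p$-torsion-free and quasiregular semiperfectoid, so $(\Prism_{T^\bullet},I)$ is a cosimplicial transversal prism. Its ideals $I_s$ are invertible; we put $I_0=(1)$. In $\Prism_T$ we have $I=(p-[p^\flat])$ and $N^{\geq1}=(p-[p^\flat]^{1/p})$. Hence every $\phi^k(I)$ generates the ideal $(p)$ of $N^0(T^\bullet)=\widehat T^\bullet$, and division by $p^{sm}$ gives a cosimplicial trivialization
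\begin{equation}\label{triv}
I_s^m\otimes N^0(T^\bullet)\simeq N^0(T^\bullet).
\end{equation}
Here and below, twists by $I_s^m$ are tensor products over $\Prism_{T^\bullet}$.

For a $\delta$-pair $(A,S)$, consider the $\Prism_{T^\bullet}$-algebras $\Prism^\bullet=\Prism_{S\otimes T^\bullet/A}$ and $P^\bullet=\Prism^{(1)}_{S\otimes T^\bullet/A}$. By (P2), the Hodge--Tate filtration of $\Prism^\bullet$ is $I^\star\otimes\Prism^\bullet$. For $s\geq0$, set
\begin{align*}
X^i_s&=\Tot\cofib(I_s^{i+1}\otimes N^{\geq i+1}P^\bullet\to I_s^i\otimes N^{\geq i}P^\bullet),\\
Y^i_s&=\Tot\cofib(I_s^{i+1}\otimes P^\bullet\to I_s^i\otimes P^\bullet),\\
Z^i_s&=\Tot\cofib(I_s^{i+1}\otimes\Prism^\bullet\to I_s^i\otimes\Prism^\bullet).
\end{align*}
As $i$ varies, these are graded $E_\infty$-$A$-algebras. There are $A$-linear maps $\can\colon X_s\to Y_s$ and $\varphi\colon X_s\to Z_{s+1}$, the latter because $\phi(I_s)I=I_{s+1}$. There is also a semilinear map $Z_s\to Y_s$.

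\begin{Def}\label{defN}
Put $\cN_1=\cN_1^\lin=X_0$, and define inductively
\[
\cN_{s+1}=\cN_s\times_{Y_s}X_s,\qquad \cN^\lin_{s+1}=\phi_A^*\cN^\lin_s\times_{Y_s}X_s.
\]
The first factors map to $Y_s$ through $X_{s-1}\to Z_s\to Y_s$ and its linearization. We write $\cN^i_r(S/A)$ and $\cN^{i,\lin}_r(S/A)$ for the components of weight $i$, and $\res$ for the first projections.
\end{Def}

There are maps of graded algebras $\cN_r\to\cN_r^\lin\to X_{r-1}\to Z_r$. The first one is an isomorphism for $A=\Zl$. In both towers, the fiber of $\res$ is $K^i_s(S/A)=\fib(X^i_s\to Y^i_s)$. This includes $s=0$, with $\cN_0=Y_0=0$.

\begin{Lemma}\label{formal}
The complex $K^i_s(S/A)$ has a functorial finite filtration with graded pieces $N^j(S/A)$ for $0\leq j\leq i$ and $N^j(S/A)[-1]$ for $0\leq j<i$. Consequently:
\begin{enumerate}[(i)]
\item $K^i_s$, $\cN^i_r$ and $\cN^{i,\lin}_r$ lie in $D^{\leq i}$, and their $H^i$ commute with sifted colimits of $\delta$-pairs, as functors to derived $p$-complete modules;
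\item $K^i_s$ commutes with base change in $A$, and $K^i_s$ and $\cN^i_r$ satisfy flat descent in $S$;
\item the maps $H^i(\cN^i_r(S))\to H^i(\cN^i_r(S/A))$ and $(A\otimes H^i(\cN^i_r(S)))^\wedge\to H^i(\cN^{i,\lin}_r(S/A))$ are surjective;
\item if $A$ is perfect, then $K^i_s(S)\simeq K^i_s(S/A)$ and $\cN^i_r(S)\simeq\cN^i_r(S/A)\simeq\cN^{i,\lin}_r(S/A)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Exchanging the fiber and the cofiber gives
\begin{equation}\label{K}
K^i_s=\Tot\fib(I_s^{i+1}\otimes P^\bullet/N^{\geq i+1}\to I_s^i\otimes P^\bullet/N^{\geq i}).
\end{equation}
Filter both terms by the Nygaard filtration. On graded pieces, \eqref{triv} removes the twists and descent removes the totalization. Statements (i), (ii) and (iv) now follow from the properties of $N^j$. For (iii), note that $N^j(S)\to N^j(S/A)$ and $A\widehat\otimes^LN^j(S)\to(\phi_A^*)^kN^j(S/A)$ are surjective on $H^j$, so their cofibers lie in $D^{\leq j-1}$. The cofibers of the corresponding maps for $\cN^i_r$ therefore lie in $D^{\leq i-1}$.
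\end{proof}

\subsection{The smooth cases}
Recall from \cite[Definition~4.1]{BM} that a $p$-quasisyntomic ring $S$ is \emph{$F$-smooth} if two conditions hold for all $j\in\Z$. The fiber of $N^j(S)\to\overline{\Prism}_S\{j\}$ has $p$-complete Tor-amplitude in degrees $\geq j+2$, and the Nygaard filtration on $\Prism_S\{j\}$ is complete. The examples in Theorem~\ref{Fsmooth} are $F$-smooth by \cite[\S4]{BM}.

\begin{Prop}\label{trunc}
\leavevmode
\begin{enumerate}[(i)]
\item If $S$ is $F$-smooth, then $\cN^i_r(S)\simeq\tau^{\leq i}R\Gamma(S_\Prism,\mathcal{O}_\Prism\{i\}/I_r)$.
\item For $A$ and $S$ as in Theorem~\ref{prisms}, we have $\cN^{i,\lin}_r(S/A)\simeq\tau^{\leq i}(\Prism_{S/A}\otimes^L_AI_r^i/I_r^{i+1})$.
\end{enumerate}
\end{Prop}

\begin{proof}
In case (i), take $A=\Zl$. Quasisyntomic descent and the isomorphism $\mathcal{O}_\Prism\{1\}/I_r\simeq I_r/I_r^2$ identify $Z^i_r$ with $R\Gamma(S_\Prism,\mathcal{O}_\Prism\{i\}/I_r)$; see \cite[\S2.2 and \S4.4]{BL}. In case (ii), the ideals $I$ of $A$ and of $\Prism_{T^\bullet}$ both induce the Hodge--Tate filtration of $\Prism^\bullet$. Both structure maps commute with Frobenius, so the two ideals $I_s$ also have the same pullback. Descent then gives $Z^i_s=\Prism_{S/A}\otimes^L_AI_s^i/I_s^{i+1}$. In both cases $Y_s=\phi_A^*Z_s$.

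By Lemma~\ref{formal}(i), it remains to show that the cofiber of $\cN^{i,\lin}_r\to Z^i_r$ lies in $D^{\geq i+1}$. By Definition~\ref{defN},
\[
\cofib(\cN^\lin_{s+1}\to X_s)=\phi_A^*\cofib(\cN^\lin_s\to Z_s).
\]
So the cofiber in question is an iterated extension of the complexes $(\phi_A^*)^{r-1-s}Q_s$ for $0\leq s<r$, where $Q_s=\cofib(X^i_s\to Z^i_{s+1})$. For $L=I_s^m$, put
\[
U(L,j)=\Tot\cofib(\varphi\colon L\otimes N^{\geq j}P^\bullet\to\phi^*L\otimes I^j\otimes\Prism^\bullet).
\]
Then $Q_s$ is the cofiber of $U(I_s^{i+1},i+1)\to U(I_s^i,i)$. It therefore suffices to prove that $(\phi_A^*)^kU(L,j)\in D^{\geq j+1}$ for $k<r$.

(i) The complex $U(L,j)$ is filtered by the $U(L,n)$ for $n\geq j$. By \eqref{triv}, the graded pieces are the cofibers of $N^n(S)\to\overline{\Prism}_S\{n\}$, which lie in $D^{\geq n+1}$. So we only need the filtration to be complete, and this can be checked modulo $p$. On the target of $\varphi$ it follows from $I$-completeness. For the source, the isomorphism $\phi^*\Prism_{T^\bullet}\{1\}\simeq I^{-1}\Prism_{T^\bullet}\{1\}$ gives $I/p\simeq\Prism_{T^\bullet}\{1-p\}/p$, and hence $L/p\simeq\Prism_{T^\bullet}\{m(1-p^s)\}/p$. Now use that $\Prism_S\{m(1-p^s)\}$ is Nygaard complete.

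(ii) Up to a twist by an invertible $A$-module, $U(L,j)$ is the cofiber of $N^{\geq j}\Prism^{(1)}_{S/A}\to I^j\Prism_{S/A}$. Both filtrations are complete, and $N^n(S/A)=\tau^{\leq n}\overline{\Prism}_{S/A}\{n\}$; see \cite[Theorem~15.3]{BS} and \cite[\S\S5.1--5.2]{BL}. By the Hodge--Tate comparison, $U(L,j)$ is thus a finite extension of complexes $M[-n]$, with $n\geq j+1$ and $M$ finite projective over $S$. The complex $(\phi_A^*)^kM$ is $p$-completely flat over $\bar A\otimes^L_{A,\phi^k}A=A/\phi^k(I)A$. This ring has bounded $p^\infty$-torsion, so $(\phi_A^*)^kM$ is discrete by \cite[Lemma~4.7]{BMS2}.
\end{proof}

\begin{Ex}
Some hypothesis is needed in (i). For $S=\mathbb{F}_p[x^{1/p^\infty}]/(x)$, the algebra $\overline{\Prism}_S$ is discrete and its conjugate filtration has $\gr_1\simeq S$. So $\cN^0_1(S)=S\to H^0(\overline{\Prism}_S)$ is not surjective.
\end{Ex}

\section{De~Rham--Witt forms}
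We now define the left-hand sides of Theorem~\ref{main} and bound the kernels of their restriction maps. For polynomial rings, we show that the bound is attained.

\subsection{Witt complexes}
A \emph{Witt complex} over $S$ is a sequence of graded-commutative rings $E^*_r$, with $E_0=0$, together with the following data. There are graded ring maps $\res,F\colon E_{r+1}\to E_r$, additive maps $V\colon E_r\to E_{r+1}$, derivations $d$ of degree one, and ring maps $W_r(S)\to E^0_r$ compatible with $\res$, $F$ and $V$. The map $\res$ commutes with $F$, $V$ and $d$, and
\[
FV=p,\quad V(xFy)=V(x)y,\quad FdV=d+\eta,\quad dd=\eta d,\quad Fd[a]=[a]^{p-1}d[a].
\]
Here $\eta=\dlog[-1]$. It is killed by $2$, so it vanishes for odd $p$. The axioms imply $dF=pFd$ and $Vd=pdV$. Hence
\begin{equation}\label{rel}
V^sd=p^sdV^s,\qquad dV^sd=0\qquad(s\geq1).
\end{equation}
The initial Witt complex is $W_r\Omega^*_S$. It is generated as a ring by $W_r(S)$ and $dW_r(S)$, and $W_1\Omega^*_S=\Omega^*_S$. The groups $\TR^r_*(S)$ form a Witt complex. For these facts, see \cite{HM} for odd $p$, and \cite{Cos,Big} for $p=2$.

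For a $\delta$-pair $(A,S)$, let $w\colon A\to W(A)\to W_r(S)$ be the map given by the $\delta$-structure. Its ghost components are $\phi^s$, and $Fw=w\phi$.

\begin{Def}
Let $W_r\Omega^{*,\delta}_{S/A}$ be the initial Witt complex over $S$ in which $dw(a)=0$ for all $a\in A$, at every level.
\end{Def}

\begin{Ex}\label{LZ}
For $A=\Zl$ this is $W_r\Omega^*_S$. For a ring map $R\to S$ and $A=W(R)$, the condition is $dW_r(R)=0$. It forces $\eta=0$, and we obtain the complex $W_r\Omega^*_{S/R}$ of \cite{LZ}. (For $p=2$, odd elements automatically have square zero. Indeed, $(dV^s[a])^2=dV^sFd[a]$, which vanishes because $dFd=0$ and $VFd[a]=d(V(1)[a])$.)

The kernel of $W_r\Omega^*_S\to W_r\Omega^*_{S/R}$ is the ideal generated by $dW_r(R)$. Indeed, these ideals are stable under $\res$, $F$ and $d$, and under $V$ because $V(x\,da)=V(x)\,dVa-V(xa)\eta$.
\end{Ex}

\begin{Def}
Extend $V$ and $d$ $A$-linearly to $A\otimes W_r\Omega^*_S$. For $a\in A$, put
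\[
\rho_m(a)=\phi^{m-1}(a)\otimes1-1\otimes w(a)\in A\otimes W_m(S).
\]
Let $J_r$ be the $A$-span of the elements $\partial V^s(\rho_{r-s}(a)\omega)$, with $0\leq s<r$, $\partial\in\{1,d\}$ and $\omega\in W_{r-s}\Omega^*_S$. We set $W_r\Omega^{*,\lin}_{S/A}=(A\otimes W_r\Omega^*_S)/J_r$.
\end{Def}

By the projection formula and the Leibniz rule, $J_r$ is an ideal. For $r=1$, the quotient is $\Omega^*_{S/A}$.

Both functors commute with sifted colimits of $\delta$-pairs. To see this, note that triples $(A,S,E)$, with $E$ a Witt complex in which $dw=0$, form a many-sorted variety of algebras. Sifted colimits in a variety are computed on underlying sets, and $W\Omega^\delta$ defines the left adjoint to forgetting $E$. Finally, $W_r\Omega^{\lin}_{S/A}$ is the cokernel of a natural map from a finite sum of modules $A\otimes A\otimes W_m\Omega^*_S$ to $A\otimes W_r\Omega^*_S$.

\subsection{The kernel of restriction}
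For $s\geq0$, define the $A$-module
\[
G^i_s(S/A)=(\Omega^i_{S/A}\oplus\Omega^{i-1}_{S/A})\big/\{(d\omega,\,d\nu-p^s\omega):\omega\in\Omega^{i-1}_{S/A},\ \nu\in\Omega^{i-2}_{S/A}\}.
\]
Note that $G^i_0(S/A)=\Omega^i_{S/A}$.

\begin{Lemma}\label{kernel}
The formula $(\alpha,\beta)\mapsto V^s\alpha+dV^s\beta$ gives functorial exact sequences
\begin{gather*}
G^i_s(S/A)\to W_{s+1}\Omega^{i,\delta}_{S/A}\to W_s\Omega^{i,\delta}_{S/A}\to0,\\
G^i_s(S/A)\to W_{s+1}\Omega^{i,\lin}_{S/A}\to A\otimes_{\phi,A}W_s\Omega^{i,\lin}_{S/A}\to0.
\end{gather*}
\end{Lemma}

\begin{proof}
We may assume $s\geq1$. In the first sequence, the first map is well defined by \eqref{rel}. Its images, for varying $i$, form an ideal killed by $\res$. By the axioms and \eqref{rel}, these ideals are stable under $F$, $V$ and $d$. So the quotients $E_s$ of $W_{s+1}\Omega^\delta_{S/A}$ form a Witt complex with $dw=0$. The universal map $W_s\Omega^\delta_{S/A}\to E_s$, composed with $\res$, is the projection, as one checks on ring generators. This proves exactness.

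For the second sequence, identify $A\otimes_{\phi,A}(A\otimes M)$ with $A\otimes M$. Then $1\otimes\rho_m(a)$ becomes $\res\rho_{m+1}(a)$, so $\res(J_{s+1})$ is the image of $A\otimes_{\phi,A}J_s$. Thus $\res$ induces the second map. By the first sequence over $\Zl$, its kernel is the image of $A\otimes G^i_s(S)$. The map from this module factors through $G^i_s(S/A)$, because $V^sJ_1+dV^sJ_1\subset J_{s+1}$ by \eqref{rel}.
\end{proof}

\begin{Lemma}\label{perf}
If $A$ is perfect, the maps from $(W_r\Omega^i_S)^\wedge$ to $(W_r\Omega^{i,\delta}_{S/A})^\wedge$ and to $(W_r\Omega^{i,\lin}_{S/A})^\wedge$ are isomorphisms. The inverse of the second sends $b\otimes\omega$ to $w(\phi^{1-r}b)\omega$.
\end{Lemma}

\begin{proof}
The kernel $\mathfrak{a}$ of $W\Omega_S\to W\Omega^\delta_{S/A}$ is the smallest system of ideals that contains $dw(A)$ and is stable under the operators. Since $dw(a)=pFdw(\phi^{-1}a)$, the system $p\mathfrak{a}$ has the same properties. Hence $\mathfrak{a}=p\mathfrak{a}$ and $\mathfrak{a}^\wedge=0$, which proves the first claim.

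The map $W_r\Omega_S\to W_r\Omega^\lin_{S/A}$ is surjective, since $b\otimes\omega\equiv1\otimes w(\phi^{1-r}b)\omega$ modulo $J_r$. The ring maps $A\otimes W_r\Omega_S\to W_r\Omega^\delta_{S/A}$ given by $b\otimes\omega\mapsto w(\phi^{1-r}b)\omega$ commute with $V$ and $d$ and kill $\rho_r(a)$. So they kill $J_r$, and the first map of the lemma factors through the second. This proves the rest.
\end{proof}

\subsection{Polynomial algebras}
We use two results on $\TR$.
\begin{enumerate}[(T1)]
\item For any ring $R$, every element of $\TR^r_q(R[x^{\pm1}])$ is uniquely a finite sum
\[
\sum_{j\in\Z}\bigl(a_{0,j}[x]^j+b_{0,j}[x]^j\dlog[x]\bigr)+\sum_{0<u<r,\ p\nmid j}\bigl(V^u(a_{u,j}[x]^j)+dV^u(b_{u,j}[x]^j)\bigr)
\]
with $a_{u,j}\in\TR^{r-u}_q(R)$ and $b_{u,j}\in\TR^{r-u}_{q-1}(R)$ \cite[Theorem~2]{Wh}.
\item The groups $\TR^r_q(\Z)$ are finitely generated, and $\TR^r_2(\Z)=0$ \cite[Theorem~B]{AGH}.
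\end{enumerate}
Consider the fiber sequence $\THH(\Z)_{hC_{p^v}}\to\TR^{v+1}(\Z)\to\TR^v(\Z)$. By (T2), the group $\pi_1\THH(\Z)_{hC_{p^v}}=H_1(C_{p^v},\Z)=\Z/p^v$ injects into $\TR^{v+1}_1(\Z)$. It is generated by the circle orbit of the base point of $BC_{p^v}$, which maps to $dV^v(1)$. So $dV^v(1)$ has order exactly $p^v$.

\begin{Prop}\label{inj}
For $S=\Zl[x_1,\ldots,x_n]$, the map
\[
\theta_s\colon G^i_s(S)^\wedge\to\TR^{s+1}_i(S;\Z_p),\qquad(\alpha,\beta)\mapsto V^s\alpha+dV^s\beta,
\]
is injective.
\end{Prop}

\begin{proof}
For $s=0$, compose with the map to Hochschild homology and use the Hochschild--Kostant--Rosenberg theorem. Let $s\geq1$. Since $\Omega^*_S$ is $p$-torsion-free, there is an exact sequence
\begin{equation}\label{tors}
0\to H^{i-1}(\Omega^*_S/p^s)\to G^i_s(S)\to\Omega^i_S,
\end{equation}
with maps $\beta\mapsto(-d\beta/p^s,\beta)$ and $(\alpha,\beta)\mapsto p^s\alpha+d\beta$. The same holds for the completed de~Rham complex, with the same first term. As $\eta=0$ at level one, we have $F^s\theta_s(\alpha,\beta)=p^s\alpha+d\beta$. So it suffices to show that
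\[
\kappa(\beta)=dV^s\beta-V^s(d\beta/p^s)
\]
is injective on $H^*(\Omega^*_S/p^s)$.

The de~Rham complex of $S$ is a direct summand of that of $\Zl[x_1^{\pm1},\ldots,x_n^{\pm1}]$, so we may replace $S$ by this group ring. By (T1) and (T2), its $\TR$-groups are direct sums of finitely generated $\Zl$-modules. They inject into their completions, so we may work with uncompleted $\TR$.

The spectrum $\THH(S)$ splits equivariantly according to monomials. Hence $\TR^{s+1}_*(S)$ is $\Z^n$-graded, and $\kappa$ preserves the grading. After an automorphism of $\Z^n$, we only need to treat the degree $(m,0,\ldots,0)$. The classes $\dlog[x_l]$ are closed and fixed by $F$, so $\kappa(\beta\dlog x_l)=\kappa(\beta)\dlog[x_l]$. Applying (T1) to the variables $x_2,\ldots,x_n$, we reduce to $n=1$.

Put $v=\min(s,v_p(m))$ and $u=s-v$, and write $m=p^vj$. Thus $p\nmid j$ if $u>0$. In degree $m$, the groups $H^0(\Omega^*_S/p^s)$ and $H^1(\Omega^*_S/p^s)$ are cyclic of order $p^v$, generated by $p^ux^m$ and $x^m\dlog x$. Let $e=dV^v(1)$. We have
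\[
V^v(x^m)=V^v(1)[x]^j,\qquad dV^v(x^m)=e[x]^j+jV^v(x^m\dlog x).
\]
Together with \eqref{rel} and $(\dlog x)^2=0$, this gives
\[
\kappa(p^ux^m)=V^u(e[x]^j),\qquad
\kappa(x^m\dlog x)=\begin{cases}e[x]^j\dlog[x],&u=0,\\-j^{-1}dV^u(e[x]^j),&u>0.\end{cases}
\]
By (T1), these elements have the same order as $e$, which is $p^v$.
\end{proof}

\begin{Cor}\label{ses}
If $S$ is a filtered colimit of polynomial $\Zl$-algebras, then $G^i_s(S)^\wedge\to(W_{s+1}\Omega^i_S)^\wedge$ is injective.
\end{Cor}

\begin{proof}
For a finitely generated polynomial algebra, $G^i_s(S)$ is a direct sum of finitely generated modules, so it injects into its completion. By Proposition~\ref{inj}, the first sequence of Lemma~\ref{kernel} is then short exact. This statement and \eqref{tors} pass to filtered colimits. By induction on $s$, they show that $W_s\Omega^i_S$ has bounded $p^\infty$-torsion. So the sequence stays exact after completion.
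\end{proof}

\section{The comparison theorems}
We first prove Theorem~\ref{main} for $A=\Zl$, then for all $\delta$-pairs, and finally deduce the other two theorems. From now on, $\THH$, $\TR^r$, $\TC^-$ and $\TP$ are $p$-completed, and $\TT$ is the circle group.

\subsection{The motivic filtration}
Let $\mathcal{Q}$ be the category of $p$-torsion-free quasiregular semiperfectoid rings. It is a basis for the site of $p$-torsion-free quasisyntomic rings, on which $\TR^r$ and $\THH_{hC_{p^s}}$ are sheaves \cite[\S\S3--4]{BMS2}. On $\mathcal{Q}$, we filter these spectra by $\Fil^i=\tau_{\geq2i-1}$. Descent gives complete filtrations on their values on polynomial $\Zl$-algebras.

\begin{Lemma}[compare \cite{And}]\label{motivic}
The filtration of $\TR^r$ is multiplicative, and there are compatible isomorphisms $\gr^i\TR^r\simeq\cN^i_r[2i]$ and $\gr^i\THH_{hC_{p^s}}\simeq K^i_s[2i]$. The first respects products.
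\end{Lemma}

\begin{proof}
By Lemma~\ref{formal}(ii), we may assume $S\in\mathcal{Q}$. By \eqref{K} and descent, we may then form $\cN^i_r$ and $K^i_s$ from the prism $\Prism_S$ itself, without totalizing. By \eqref{K} again, we may use its Nygaard completion instead. This completion is $\pi_0\TC^-=\pi_0\TP$, compatibly with Frobenius and Nygaard filtrations \cite[Theorem~13.1]{BS}.

The groups $\THH_*(S)$ are even and $p$-torsion-free \cite[Theorem~7.1]{BMS2}. By the homotopy fixed point and Tate spectral sequences, $\mathbf{X}_s=\THH^{hC_{p^s}}$ and $\mathbf{Y}_s=\THH^{tC_{p^s}}$ are therefore even. By \cite[\S II.4]{NS}, we have
\[
\TR^{s+1}=\TR^s\times_{\mathbf{Y}_s}\mathbf{X}_s,
\]
formed with the ring maps $\can\colon\mathbf{X}_s\to\mathbf{Y}_s$ and $\varphi\colon\mathbf{X}_{s-1}\to\mathbf{Y}_s$. These are equivariant for the residual circle actions. On homotopy fixed points, they induce $\can,\varphi\colon\TC^-\to\TP$.

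For an even ring spectrum $\mathbf{X}$ with $\TT$-action, the homotopy fixed point spectral sequence degenerates. It gives a multiplicative filtration of $\pi_0\mathbf{X}^{h\TT}$ with associated graded ring $\pi_{2*}\mathbf{X}$, functorially in $\mathbf{X}$. The $i$-th step is $t^i\pi_{2i}\mathbf{X}^{h\TT}$, where $t\in\pi_{-2}\mathbf{X}^{h\TT}$ is any class detected by a generator of $H^2(B\TT,\pi_0\mathbf{X})$. Equivariant ring maps preserve such classes.

Let $t$ be such a class for $\mathbf{X}_0$. Then $t$ generates $\pi_{-2}\TC^-$ and is a unit in $\TP_*$. Moreover, $t^i\pi_{2i}\TC^-=N^{\geq i}$, and $\varphi(t)/t$ generates $I$ \cite[\S\S6--7]{BMS2}. Write $a_st$ for such a class for $\mathbf{X}_s$. Both $a_{s+1}t$ and $\varphi(a_st)$ are such classes for $\mathbf{Y}_{s+1}$. By induction, $a_s$ generates $I_s$. Thus
\[
\pi_{2i}\mathbf{X}_s=I_s^iN^{\geq i}/I_s^{i+1}N^{\geq i+1},\qquad\pi_{2i}\mathbf{Y}_s=I_s^i/I_s^{i+1},
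\]
compatibly with products, $\can$ and $\varphi$.

Finally, $\tau_{\geq2i-1}$ of the fiber of a map of even spectra is the fiber of the map induced on $\tau_{\geq2i}$. So $\Fil^\star\TR^r$ is the iterated fiber product of the filtered rings $\tau_{\geq2\star}\mathbf{X}_s$ over the $\tau_{\geq2\star}\mathbf{Y}_s$. The same argument applies to $\THH_{hC_{p^s}}=\fib(\can)$. The lemma follows on passing to graded pieces.
\end{proof}

Now let $S=\Zl[x_1,\ldots,x_n]$. By Lemma~\ref{formal}(i), each $\gr^j$ is $j$-connective. By completeness, so is $\Fil^j$. Hence
\[
E^i_r:=H^i(\cN^i_r(S))=\pi_i\Fil^i\TR^r(S),\qquad H^i(K^i_s(S))=\pi_i\Fil^i\THH(S)_{hC_{p^s}}.
\]
We obtain a map of graded rings $E^*_r\to\TR^r_*(S)$. It is bijective in degrees $0$ and $1$, because $\Fil^0=\TR^r$ and $\TR^r/\Fil^1$ has no homotopy in positive degrees.

For $r=1$, compose it with the map to $p$-completed Hochschild homology $(\Omega^*_S)^\wedge$. The composite is surjective, since the target is generated in degrees $\leq1$. By (P3), in each degree it is a map between finite free $S^\wedge$-modules of the same rank, so it is bijective. Therefore
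\begin{equation}\label{level1}
E^i_1=(\Omega^i_S)^\wedge\subset\THH_i(S).
\end{equation}

\begin{Lemma}\label{surj}
For $s\geq1$, there is a surjection $G^i_s(S)^\wedge\to H^i(K^i_s(S))$, functorial in the polynomial algebra $S$, whose composite with the map to $\TR^{s+1}_i(S)$ is $\theta_s$.
\end{Lemma}

\begin{proof}
We first work with functors on $\mathcal{Q}$. Put $M=\THH$ and $C=C_{p^s}$. Let $\pi\colon M\to M_{hC}$ be the projection; its composite with $M_{hC}\to\TR^{s+1}$ is $V^s$. The operator $d$ is defined on every spectrum with a circle action. The maps $\pi$, $d\pi$ and $d$ lift to
\[
\Fil^iM\to\Fil^iM_{hC},\qquad\Sigma\Fil^{i-1}M\to\Fil^iM_{hC},\qquad\Sigma\Fil^{i-1}M\to\Fil^iM,
\]
because $M$ is even and the sources are thus $(2i-1)$-connective.

The map $\pi$ is equivariant for $\TT\to\TT/C$, which has degree $p^s$. So $\pi d=p^sd\pi$. Also $d\pi d=p^sdd\pi=0$, since $dd$ comes from $\pi_2(\Sigma^\infty_+\TT)=(\Z/2)^2$. Both identities hold for the lifts, because a map from a $(2i-2)$-connective object to $\tau_{\geq2i-1}M_{hC}$ is determined up to homotopy by its composite to $M_{hC}$. By descent and \eqref{level1}, the formula $(\alpha,\beta)\mapsto\pi\alpha+d\pi\beta$ defines the required map.

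For surjectivity, let $\lambda$ be a character of $\TT$ with kernel $C$. Consider the map of fiber sequences
\[
\begin{array}{ccccc}
(\TT/C)_+\wedge M&\to&M&\to&S^\lambda\wedge M\\
\downarrow&&\downarrow&&\downarrow\\
M_{hC}&\to&M_{h\TT}&\to&(S^\lambda\wedge M)_{h\TT}
\end{array}
\]
given by passing to homotopy orbits. The left arrow is $(\pi,\pm d\pi)\colon M\oplus\Sigma M\to M_{hC}$. The other four spectra are even. By the homotopy orbit spectral sequence, the middle and right arrows are injective on $\pi_{2i}$. Their cokernels have functorial finite filtrations with graded pieces $\pi_{2j}M=N^j$, for $j\leq i-1$ and $j\leq i-2$ respectively.

So the map $N^i\oplus N^{i-1}[-1]\to K^i_s$ induced by the left arrow has a cofiber built from $N^j$ with $j\leq i-1$ and $N^j[-1]$ with $j\leq i-2$. After descent to $S$, this cofiber lies in $D^{\leq i-1}$. Hence the map is surjective on $H^i$.
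\end{proof}

\subsection{The absolute case}
\begin{Th}\label{absolute}
For every ring $S$, there are functorial isomorphisms
\[
(W_r\Omega^i_S)^\wedge\simeq H^i(\cN^i_r(S)),\qquad G^i_s(S)^\wedge\simeq H^i(K^i_s(S)).
\]
The first respects products. Together they identify the completed sequence of Lemma~\ref{kernel} with
\[
H^i(K^i_s(S))\to H^i(\cN^i_{s+1}(S))\to H^i(\cN^i_s(S))\to0.
\]
The composite $W_r(S)\to H^0(X^0_s)\to H^0(N^0(S))=S^\wedge$ is the $s$-th ghost component, for $0\leq s<r$.
\end{Th}

\begin{proof}
All terms commute with sifted colimits, so we may assume $S=\Zl[x_1,\ldots,x_n]$. By Proposition~\ref{inj}, the surjection of Lemma~\ref{surj} is bijective, and
\[
0\to G^i_s(S)^\wedge\to E^i_{s+1}\to E^i_s\to0
\]
is exact. Its first term injects into $\TR^{s+1}_i(S)$. By induction, starting from \eqref{level1}, the map $E^*_r\to\TR^r_*(S)$ is injective for all $r$.

Its image is a subring containing everything in degrees $0$ and $1$. So the universal map $W_r\Omega^*_S\to\TR^r_*(S)$ factors through $E^*_r$, and it extends to the completion. The resulting maps send the completed sequence of Lemma~\ref{kernel} to the sequence above, by the identity on $G^i_s(S)^\wedge$. By induction, they are isomorphisms.

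The last composite in the statement is $F^s\res^{r-1-s}$ on $\TR^r_0(S)$, which is the ghost component.
\end{proof}

\subsection{Arbitrary \texorpdfstring{$\delta$}{delta}-pairs}
\begin{proof}[Proof of Theorem~\ref{main}]
By Theorem~\ref{absolute} and Lemma~\ref{formal}(iii), both sides of the first isomorphism are functorially quotients of $(W_r\Omega^i_S)^\wedge$. Both sides of the second are quotients of $(A\otimes W_r\Omega^i_S)^\wedge$. The quotient maps respect products. So it suffices to show that the kernels agree in each case. Since everything commutes with sifted colimits, we may assume that the pair is free.

Write $S=A\otimes S_0$ with $S_0=\Zl[x_1,\ldots,x_n]$. Put $A_\infty=\varinjlim_\phi A$ and $S_\infty=A_\infty\otimes S_0$. Let $\Phi_r(B)$ be any one of the four modules in the theorem, evaluated on $(B,B\otimes S_0)$ for a $p$-torsion-free $\delta$-ring $B$. We claim that $\Phi_r(A)\to\Phi_r(A_\infty)$ is injective.

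For $s<r$, let $\Phi_s(B)$ be the corresponding module of level $s$; in the linear cases, we base change it along $\phi^{r-s}$ and complete. There are exact sequences, functorial in $B$,
\begin{equation}\label{tower}
(B\otimes G^i_s(S_0))^\wedge\to\Phi_{s+1}(B)\to\Phi_s(B)\to0,
\end{equation}
with $\Phi_0=0$. For de~Rham--Witt forms, these come from Lemma~\ref{kernel}. For the prismatic groups, they come from Lemma~\ref{formal}(i),(ii) and Theorem~\ref{absolute}. In the linear cases, we also use that base change along $\phi$ takes $B\otimes M$ to $B\otimes M$.

For $B=A_\infty$, the module $\Omega^1_B$ is $p$-divisible, so the first term of \eqref{tower} is $G^i_s(S_\infty)^\wedge$. By Lemma~\ref{perf}, Lemma~\ref{formal}(iv) and Theorem~\ref{absolute}, the whole sequence is then
\[
G^i_s(S_\infty)^\wedge\to(W_{s+1}\Omega^i_{S_\infty})^\wedge\to(W_s\Omega^i_{S_\infty})^\wedge\to0.
\]
A free $\delta$-ring is a polynomial ring, so the first arrow is injective by Corollary~\ref{ses}.

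Since $A/p$ is reduced, $A/p\to A_\infty/p$ is injective. Hence $A\subset A_\infty$, with flat quotient over $\Zl$. By \eqref{tors}, the module $(A_\infty/A)\otimes G^i_s(S_0)$ has bounded $p^\infty$-torsion. It follows that
\[
(A\otimes G^i_s(S_0))^\wedge\to(A_\infty\otimes G^i_s(S_0))^\wedge
\]
is injective. The claim now follows from \eqref{tower} by induction on $s$.

Thus all four modules embed into $(W_r\Omega^i_{S_\infty})^\wedge$. For the first isomorphism, both kernels equal the kernel of $(W_r\Omega^i_S)^\wedge\to(W_r\Omega^i_{S_\infty})^\wedge$, and we are done.

For the second, we must compare two ring maps $A\otimes W_r\Omega^*_S\to(W_r\Omega^*_{S_\infty})^\wedge$, which agree on $W_r\Omega^*_S$. By Lemma~\ref{perf}, the de~Rham--Witt map sends $a\in A$ to $w(\phi^{1-r}a)$. The $s$-th ghost component of this element is $\phi^{-k}(a)$, where $k=r-1-s$. On the prismatic side, by Theorem~\ref{absolute}, the $s$-th ghost component is the map of $A_\infty$-algebras
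\[
\cN^{0,\lin}_r(S_\infty/A_\infty)\to(\phi^*)^kX^0_s\to(\phi^*)^kS_\infty^\wedge,
\]
followed by the inverse of $y\mapsto1\otimes y$. It sends $a$ to $a\otimes1=1\otimes\phi^{-k}(a)$, and hence to $\phi^{-k}(a)$. The ghost map of $W_r(S_\infty)$ is injective with cokernel killed by a power of $p$, so it stays injective after completion. The two ring maps therefore agree.

The last assertion of the theorem follows from Example~\ref{LZ}.
\end{proof}

\subsection{Applications}
\begin{proof}[Proof of Theorem~\ref{Fsmooth}]
Combine Theorem~\ref{absolute} with Proposition~\ref{trunc}(i).
\end{proof}

\begin{Rem}\label{recover}
Let $(A,I)$ be a perfect prism, and let $S$ be $p$-completely smooth over $\bar A$. The absolute and relative sites of $S$ agree, and a generator of $I_r$ trivializes the twist. The map $w\colon A\to W_r(\bar A)$ is surjective \cite[\S3]{BMS1}, so Lemma~\ref{perf} gives $(W_r\Omega^i_S)^\wedge=(W_r\Omega^i_{S/\bar A})^\wedge$. By Theorem~\ref{main}, this module does not change if $S$ is replaced by a smooth $\bar A$-algebra with the same completion. The forms of such an algebra have bounded $p^\infty$-torsion, by the Langer--Zink basis and \'etale base change \cite[\S10]{BMS1}. So the module is classically complete and equals $W_r\Omega^{i,cont}_{S/\bar A}$. Thus Theorem~\ref{Fsmooth} contains \eqref{old}.
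\end{Rem}

\begin{proof}[Proof of Theorem~\ref{prisms}]
By Theorem~\ref{main} and Proposition~\ref{trunc}(ii), the cohomology group is $(W_r\Omega^{i,\lin}_{S/A})^\wedge$. For $S=\bar A$, this says that
\[
(W_r\Omega^{0,\lin}_{\bar A/A})^\wedge=A/I_r,\qquad(W_r\Omega^{1,\lin}_{\bar A/A})^\wedge=0.
\]
The first equality gives the ring map $c\colon W_r(\bar A)\to A/I_r$ used in the statement. It is functorial and satisfies $cw=\phi^{r-1}$, as does the map of \cite[Proposition~3.1 and Remark~A.2]{Mol}. By the second equality and Example~\ref{LZ}, the map from $A\otimes W_r\Omega^*_S$ to $(W_r\Omega^{*,\lin}_{S/A})^\wedge$ factors through the quotient
\[
M^*=A/I_r\otimes_{W_r(\bar A)}W_r\Omega^*_{S/\bar A}.
\]
Hence $(W_r\Omega^{i,\lin}_{S/A})^\wedge$ is the completion of $M^i$ modulo the image of $J_r$. The generators of $J_r$ with $s=0$ vanish in $M^*$, so this image is $J$. This proves the isomorphism.

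Now let $A$ be noetherian, $r\geq2$ and $S=\bar A\langle x\rangle$. Suppose that $J$ maps to zero in $(M^0)^\wedge$, and hence in $M^0/p$. We show that $A$ is perfect.

Map $S$ to $\bar A[x]/x^2$. The $W_r(\bar A)$-module $W_r(\bar A[x]/x^2)$ is the direct sum of $W_r(\bar A)$ and the submodules $V^s[\bar Ax]$ for $0\leq s<r$. The last summand is $\bar A$, with $W_r(\bar A)$ acting through $F^{r-1}$. Project to it the generators of $J$ with $s=r-1$, $\partial=1$ and $\omega=x$. We find that
\begin{equation}\label{epi}
a\otimes1=1\otimes a\quad\text{in }A/I_r\otimes_{W_r(\bar A)}\bar A/p,\qquad\text{for all }a\in A.
\end{equation}

Put $q=p^{r-1}$, $D=A/(p,I)$ and $D'=A/(p,I^q)$. Iterating the restriction map of Lemma~\ref{kernel} shows that $c(y)\equiv\phi^{r-1}(y_0)$ modulo $\phi^{r-1}(I)$, where $y_0$ is the first Witt coordinate of $y$. So \eqref{epi} holds in $D'\otimes_DD$, formed with the $q$-th power maps from $D$. It then holds in $D\otimes_DD$ as well, which gives $\Omega^1_{D/\mathbb{F}_p}=0$.

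Since $D$ is noetherian and its residue fields are formally smooth over $\mathbb{F}_p$, the conormal sequence shows that all its local rings are perfect fields. Thus $D$ is perfect and $D'\otimes_DD=D'$. Taking $a\in I$ in \eqref{epi} gives $I\subset(p)+I^q$, so $I\subset(p)$ by Nakayama's lemma. As $I$ is invertible, $p$ is a non-zero-divisor. Hence $A$ is $p$-torsion-free and $p$-complete, and $A/p=D$ is perfect. So $A$ is perfect.
\end{proof}

\begin{thebibliography}{99}

\bibitem{And} F.~Andriopoulos, \emph{TR and the $r$-Nygaard filtered prismatic cohomology}, arXiv:2412.00914.

\bibitem{AGH} V.~Angeltveit, T.~Gerhardt, and L.~Hesselholt, \emph{On the $K$-theory of truncated polynomial algebras over the integers}, J. Topol. \textbf{2} (2009), 277--294.

\bibitem{AKN} B.~Antieau, A.~Krause, and T.~Nikolaus, \emph{Prismatic cohomology relative to $\delta$-rings}, arXiv:2310.12770.

\bibitem{BL} B.~Bhatt and J.~Lurie, \emph{Absolute prismatic cohomology}, arXiv:2201.06120.

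\bibitem{BM} B.~Bhatt and A.~Mathew, \emph{Syntomic complexes and $p$-adic \'etale Tate twists}, Forum Math. Pi \textbf{11} (2023), e1.

\bibitem{BMS1} B.~Bhatt, M.~Morrow, and P.~Scholze, \emph{Integral $p$-adic Hodge theory}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{128} (2018), 219--397.

\bibitem{BMS2} B.~Bhatt, M.~Morrow, and P.~Scholze, \emph{Topological Hochschild homology and integral $p$-adic Hodge theory}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{129} (2019), 199--310.

\bibitem{BS} B.~Bhatt and P.~Scholze, \emph{Prisms and prismatic cohomology}, Ann. of Math. \textbf{196} (2022), 1135--1275.

\bibitem{Cos} V.~Costeanu, \emph{On the $2$-typical de Rham--Witt complex}, Doc. Math. \textbf{13} (2008), 413--452.

\bibitem{Wh} L.~Hesselholt, \emph{On the Whitehead spectrum of the circle}, in: Algebraic Topology, Abel Symp. \textbf{4}, Springer, 2009; arXiv:0710.2823.

\bibitem{Big} L.~Hesselholt, \emph{The big de Rham--Witt complex}, Acta Math. \textbf{214} (2015), 135--207.

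\bibitem{HM} L.~Hesselholt and I.~Madsen, \emph{On the de Rham--Witt complex in mixed characteristic}, Ann. Sci. \'Ecole Norm. Sup. \textbf{37} (2004), 1--43.

\bibitem{LZ} A.~Langer and T.~Zink, \emph{De Rham--Witt cohomology for a proper and smooth morphism}, J. Inst. Math. Jussieu \textbf{3} (2004), 231--314.

\bibitem{Mao} Z.~Mao, \emph{Prismatic logarithm and prismatic Hochschild homology via norm}, arXiv:2409.04400.

\bibitem{Mol} S.~Molokov, \emph{Prismatic cohomology and de Rham--Witt forms}, arXiv:2008.04956.

\bibitem{NS} T.~Nikolaus and P.~Scholze, \emph{On topological cyclic homology}, Acta Math. \textbf{221} (2018), 203--409.

\bibitem{Sul} Y.~J.~F.~Sulyma, \emph{Prisms and Tambara functors I: Twisted powers, transversality, and the perfect sandwich}, arXiv:2309.03181.

\bibitem{Wag} F.~Wagner, \emph{$q$-Witt vectors and $q$-Hodge complexes}, arXiv:2410.23078.

\end{thebibliography}

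\end{document}
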